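\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Gu}{\mathcal{G}^u}
\newcommand{\Ws}{W^s_{\mathrm{loc}}}

\title[Physical measures of mostly expanding diffeomorphisms]{On the physical measures of mostly expanding diffeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersson and V\'asquez that a mostly expanding $C^r$ diffeomorphism, $r>1$, has finitely many physical measures whose basins cover almost all of the manifold. Existence, finiteness and the covering property all follow from one lower bound for the iterates of Lebesgue measure. No Young towers, Gibbs $cu$-states, Pesin manifolds or entropy are used. We also recover the openness of the class and the criteria for uniqueness of the physical measure.
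\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about a dissipative diffeomorphism is whether the time averages of Lebesgue almost every orbit converge, and whether only finitely many limits occur. For partially hyperbolic systems the known answers depend on the signs of the central Lyapunov exponents. Bonatti and Viana \cite{BV} treated negative exponents, and Alves, Bonatti and Viana \cite{ABV} treated non-uniform expansion along the center.

Andersson and V\'asquez \cite{AV} showed that the hypothesis of \cite{ABV} is not robust, and they introduced an open condition under which the answer is again positive. Their proof is a reduction to a theorem of Alves, Dias, Luzzatto and Pinheiro \cite{ADLP}. In this note we prove their result directly from the classical facts about the strong foliations.

\subsection{Mostly expanding diffeomorphisms}

Throughout, $M$ is a closed Riemannian manifold with normalized volume $\Leb$, and $f\colon M\to M$ is a $C^r$ diffeomorphism, $r>1$. The induced volume on a submanifold $D$ is $\Leb_D$, and $\m(T)=\|T^{-1}\|^{-1}$ is the conorm of a linear isomorphism $T$.

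We call $f$ \emph{partially hyperbolic} if $TM=E^s\oplus E^c\oplus E^u$, with nonzero continuous $Df$-invariant summands, and there are $C>0$ and $0<\lambda<1$ such that each of
\[
\|Df^n|E^s_x\|,\qquad \|Df^{-n}|E^u_x\|,\qquad
\frac{\|Df^n|E^s_x\|}{\m(Df^n|E^c_x)},\qquad
\frac{\|Df^n|E^c_x\|}{\m(Df^n|E^u_x)}
\]
is at most $C\lambda^n$ for all $x\in M$ and $n\ge0$. This includes the diffeomorphisms of \cite{AV}, where the rates are compared uniformly over $M$. Both versions are $C^1$-open, and the splitting varies continuously with $f$. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\mathcal F^s$ and $\mathcal F^u$; see \cite{HPS,P}.

An invariant probability is a \emph{Gibbs $u$-state} if its conditional measures on local leaves of $\mathcal F^u$ are absolutely continuous with respect to leaf volume. We write $\Gu(f)$ for the set of Gibbs $u$-states.

\begin{defi}[\cite{AV}]
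A partially hyperbolic diffeomorphism $f$ is \textbf{mostly expanding} if, for every $\mu\in\Gu(f)$,
\[
\lambda^c(x):=\liminf_{n\to\infty}\frac1n\log\m(Df^n|E^c_x)>0\quad\text{for $\mu$-almost every }x.
\]
\end{defi}

\begin{maintheorem}[{\cite[Theorem B]{AV}}]\label{thm:open}
The mostly expanding diffeomorphisms form an open subset of $\mathrm{Diff}^r(M)$, for every $r>1$.
\end{maintheorem}

For this statement we only condense the argument of \cite{AV}, since its main step is needed later. Yang \cite{Y1} has proved openness in the $C^1$ topology as well.

\subsection{Existence and finiteness of physical measures}

The \emph{basin} $\mathcal B(\mu)$ of an invariant probability $\mu$ consists of the points $x$ whose empirical measures $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$ converge weakly$^*$ to $\mu$. We call $\mu$ \emph{physical} if $\Leb(\mathcal B(\mu))>0$. The main result is the following.

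\begin{maintheorem}[{\cite[Theorem C and Lemma 4.5]{AV}}]\label{thm:main}
A mostly expanding $C^r$ diffeomorphism, $r>1$, has finitely many physical measures, and Lebesgue almost every point of $M$ lies in the basin of one of them. Each of them is ergodic, and its basin coincides with an open invariant set up to a set of zero volume.
\end{maintheorem}

We know of three earlier routes to this theorem. In \cite{AV}, an iterate of $f$ is shown to satisfy the hypothesis of \cite{ADLP}, where the measures come from a Young tower with integrable return times. Yang \cite{Y1} reduces the theorem instead to \cite{ABV}; see also \cite{MCY}. There one controls the curvature of iterated disks, obtains unstable manifolds as their limits, and disintegrates a part of a limit measure along these manifolds. One then extracts an ergodic component with absolutely continuous conditional measures, that is, a Gibbs $cu$-state. The third route, taken by Yang \cite{Y2}, starts from the entropy inequality of \cite{CCE} and uses the characterization of Gibbs $cu$-states by the entropy formula \cite{LY}. Entropy methods also give the more general results of Burguet and Yang \cite{BY} and of Cao and Mi \cite{CM}.

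All three routes construct Gibbs $cu$-states and then study their basins. We omit this construction. Let $R$ be the set of points whose empirical measures converge to an ergodic measure. It is a union of stable leaves, and it has full measure for \emph{every} invariant probability. Let $\mu_n$ be the averaged iterates of the normalized volume on a set $K$. We show that there are $\theta>0$ and a member $B$ of a fixed finite open cover of $M$ such that, along a subsequence,
\begin{equation}\label{eq:idea}
\liminf_n\mu_n\big(\Ws(X)\big)\ge\theta\Leb(X)\qquad\text{for all compact }X\subset B.
\end{equation}
A lower bound on a compact set passes to weak$^*$ limits, and these limits are invariant. So almost every point of $B$ is in $R$. The same bound shows that $B$ is almost contained in any invariant union of stable leaves that contains $K$. Theorem~\ref{thm:main} follows in a few lines.

This use of \eqref{eq:idea} is our contribution; the tools around it are known. Hyperbolic times and their contraction and distortion properties come from \cite{Pl,A,ABV}. We define them through overlapping blocks of iterates, as Cao and Mi \cite{CM} do, which avoids passing to a power of $f$. That invariant sets of positive volume fill disks of uniform size is an idea of \cite{ABV,AP}, and finiteness is deduced from a lower bound on the volume of invariant $s$-saturated sets in \cite{ADLP}. Averages of restricted volume appear in \cite{ABV,T}, and stable projections of invariant measures in \cite{B}. Inequality \eqref{eq:idea} itself is in the spirit of Doeblin's condition for Markov chains. Whatever we need from these works is proved below.

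\subsection{Uniqueness of the physical measure}

A foliation is \emph{minimal} if each of its leaves is dense.

\begin{maintheorem}[{\cite[Theorem D and Lemma 4.6]{AV}}]\label{thm:unique}
Let $f$ be mostly expanding. If $f$ is transitive, or if $\mathcal F^s$ or $\mathcal F^u$ is minimal, then $f$ has exactly one physical measure, and its basin has full volume. If one of these hypotheses holds on a $C^r$ neighborhood of $f$, then the conclusion holds on a $C^r$ neighborhood of $f$.
\end{maintheorem}

Section~\ref{sec:prelim} states the classical results that we use. Theorem~\ref{thm:open} is proved in Section~\ref{sec:open}, and Theorems~\ref{thm:main} and~\ref{thm:unique} in Section~\ref{sec:main}. We do not revisit the examples of \cite{AV}, nor the description of the physical measures as Gibbs $cu$-states.

\section{Preliminaries}\label{sec:prelim}

In this section $f$ is any partially hyperbolic $C^r$ diffeomorphism, $r>1$. Nothing is assumed about its central exponents. The first item below is the theorem of Pesin and Sinai \cite{PS}. For all three, see \cite[Section 11.2]{BDV}.

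\begin{prop}\label{prop:gibbs}
\leavevmode
\begin{enumerate}
\item If $\nu\ll\Leb$ is a probability, then every accumulation point of $\frac1n\sum_{j=0}^{n-1}f^j_*\nu$ belongs to $\Gu(f)$.
\item If $f_k\to f$ in the $C^r$ topology, $\mu_k\in\Gu(f_k)$ and $\mu_k\to\mu$, then $\mu\in\Gu(f)$. In particular, $\Gu(f)$ is compact.
\item Almost every ergodic component of a Gibbs $u$-state is a Gibbs $u$-state.
\end{enumerate}
\end{prop}

Put $E^{cu}=E^c\oplus E^u$, and split tangent vectors as $w=w^s+w^{cu}$. A \emph{$cu$-disk} is a compact embedded $C^1$ disk $D$ of dimension $\dim E^{cu}$ such that $\|w^s\|\le\|w^{cu}\|$ for every $n\ge0$ and every $w$ tangent to $f^n(D)$. Forward images of $cu$-disks are $cu$-disks. By domination, any disk whose tangent spaces are close enough to $E^{cu}$ is a $cu$-disk.

Let $\Ws(x)$ be the closed ball of a small fixed radius $\varepsilon_0$ around $x$ in its stable leaf. It varies continuously with $x$, so $\Ws(X)=\bigcup_{x\in X}\Ws(x)$ is compact whenever $X$ is compact. We need the H\"older continuity of the splitting and the absolute continuity of $\mathcal F^s$ between uniformly transverse disks. See \cite{BrP}, \cite[Chapters 2 and 7]{P} and, for $1<r<2$, \cite[Sections 5.3 and 8.6]{BaP}.

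\begin{prop}\label{prop:reg}
\leavevmode
\begin{enumerate}
\item The bundle $E^{cu}$ is H\"older continuous. Hence so is the function $\psi=\log|\det Df|E^{cu}|$.
\item There is $C>0$ with the following property. Let $D,D'$ be $cu$-disks and let $h$ be a holonomy map, along local stable disks, from an open subset of $D$ into $D'$. Then $\Leb_{D'}(h(X))\ge C^{-1}\Leb_D(X)$ for every compact set $X$ in the domain of $h$.
\end{enumerate}
\end{prop}

We call a Borel set \emph{saturated} if it is $f$-invariant and is a union of leaves of $\mathcal F^s$. The complement of a saturated set is saturated.

Let $R$ be the Borel set of points $x$ whose empirical measures converge to an ergodic measure, which we denote by $e(x)$. The set $R$ is saturated, and the Borel map $e$ is constant on orbits and on stable leaves. By the ergodic decomposition theorem \cite[Chapter II]{M},
\begin{equation}\label{eq:R}
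\mu(R)=1\qquad\text{for every invariant probability }\mu.
\end{equation}

For a continuous function $\varphi$ we write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$ and $\|\varphi\|=\max|\varphi|$.

\section{Proof of Theorem~\ref{thm:open}}\label{sec:open}

The functions $a_n(x)=\log\m(Df^n|E^{cu}_x)$ are continuous and satisfy
\begin{equation}\label{eq:super}
a_{n+k}\ge a_n+a_k\circ f^n,\qquad |a_n|\le nL,
\end{equation}
for some constant $L$. Since $E^u$ dominates $E^c$, the difference between $a_n$ and $\log\m(Df^n|E^c)$ is bounded uniformly in $n$. Kingman's theorem therefore gives, for every invariant probability $\mu$,
\begin{equation}\label{eq:kingman}
\int\lambda^c\,d\mu=\lim_n\frac1n\int a_n\,d\mu=\sup_n\frac1n\int a_n\,d\mu .
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 4.1]{AV}}]\label{lem:N}
A partially hyperbolic diffeomorphism $f$ is mostly expanding if and only if there is $N\ge1$ such that $\int a_N\,d\mu>0$ for all $\mu\in\Gu(f)$.
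\end{lemma}

\begin{proof}
The sets $\{\mu\in\Gu(f):\int a_{2^k}\,d\mu>0\}$ are open in $\Gu(f)$, and they increase with $k$ by \eqref{eq:super}. If $f$ is mostly expanding, they cover $\Gu(f)$ by \eqref{eq:kingman}. By compactness, one of them is all of $\Gu(f)$.

Conversely, if $N$ exists, then \eqref{eq:kingman} gives $\lambda^c>0$ almost everywhere for each ergodic Gibbs $u$-state. Proposition~\ref{prop:gibbs}(3) extends this to all Gibbs $u$-states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $f$ be mostly expanding, with $N$ as in Lemma~\ref{lem:N}. Suppose that $f_k\to f$, where the $f_k$ are partially hyperbolic but not mostly expanding. Let $a_{N,k}$ be the function $a_N$ associated with $f_k$, so that $a_{N,k}\to a_N$ uniformly. The lemma gives $\mu_k\in\Gu(f_k)$ with $\int a_{N,k}\,d\mu_k\le0$. An accumulation point $\mu$ of $(\mu_k)$ lies in $\Gu(f)$ and satisfies $\int a_N\,d\mu\le0$, contrary to the choice of $N$.
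\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:unique}}\label{sec:main}

Let $f$ be mostly expanding. We first set up hyperbolic times and a finite cover of $M$ by boxes. We then prove the lower bound and draw its consequences.

By Lemma~\ref{lem:N} and the compactness of $\Gu(f)$, there is $c>0$ such that the continuous function $\varphi=a_N/N-2c$ satisfies
\begin{equation}\label{eq:pos}
\int\varphi\,d\mu>0\qquad\text{for all }\mu\in\Gu(f).
\end{equation}
The Birkhoff sums of $\varphi$ bound the expansion from below. Indeed, for each residue $i$ modulo $N$, the intervals $[j,j+N)\subset[0,k)$ with $j\equiv i$ tile $[0,k)$, except for end pieces of total length less than $2N$. Applying \eqref{eq:super} to these tilings and averaging over $i$, we get
\[
a_k\ge\frac1N\sum_{0\le j\le k-N}a_N\circ f^j-2NL\ge S_k\varphi+2ck-3NL .
\]
The projection onto $E^{cu}$ along $E^s$ commutes with $Df$ and is uniformly bi-Lipschitz on tangent spaces of $cu$-disks. Hence there is $C_0\ge1$ such that, for every $cu$-disk $D$, every $z\in D$ and every $k\ge0$,
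\begin{gather}
\m(Df^k|T_zD)\ge C_0^{-1}e^{S_k\varphi(z)+2ck},\label{eq:conorm}\\
C_0^{-1}e^{S_k\psi(z)}\le|\det Df^k|T_zD|\le C_0\,e^{S_k\psi(z)}.\label{eq:jac}
\end{gather}

We say that $n$ is a \emph{hyperbolic time} for the points of
\[
H_n=\{x\in M: S_n\varphi(x)\ge S_j\varphi(x)\text{ for all }0\le j\le n\}.
\]
The running maximum $\max_{0\le i\le j}S_i\varphi(x)$ starts at $0$. It increases only at hyperbolic times $j$, and then by at most $\|\varphi\|$. Since $H_0=M$, this gives Pliss' lemma in the form
\begin{equation}\label{eq:pliss}
S_n\varphi\le\|\varphi\|\sum_{j=1}^{n}\mathbf 1_{H_j}\le\|\varphi\|\sum_{j=0}^{n-1}\mathbf 1_{H_j}.
\end{equation}
We write $|\gamma|$ for the length of a piecewise $C^1$ path $\gamma$.

\begin{lemma}[{cf.\ \cite[Section 2]{ABV}}]\label{lem:hyp}
There are $\delta>0$ and $C_1\ge1$ with the following property. Let $\gamma$ be a path in a $cu$-disk $D$, from a point $x\in H_n$ to a point $y$, with $|f^n\gamma|\le\delta$. Then
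\[
|\gamma|\le e^{-cn}\qquad\text{and}\qquad
C_1^{-1}\le\frac{|\det Df^n|T_yD|}{|\det Df^n|T_xD|}\le C_1 .
\]
\end{lemma}

\begin{proof}
Choose $0<\eta\le1$ such that $|\varphi(z)-\varphi(z')|\le c$ whenever $d(z,z')\le\eta$, and put $\delta=\eta\,C_0^{-1}e^{-2\|\varphi\|}$. We claim that
\begin{equation}\label{eq:back}
|f^j\gamma|\le\eta\,e^{-c(n-j)}\qquad\text{for }0\le j\le n .
\end{equation}
This is clear for $j=n$. If it holds for the indices $j+1,\dots,n$, then every point $z$ of $\gamma$ satisfies
\[
S_{n-j}\varphi(f^jz)\ge S_{n-j}\varphi(f^jx)-c(n-j)-2\|\varphi\|\ge-c(n-j)-2\|\varphi\| ,
\]
because $x\in H_n$. Now \eqref{eq:conorm}, applied to $f^j(D)$, gives
\[
\delta\ge|f^n\gamma|\ge C_0^{-1}e^{-2\|\varphi\|}e^{c(n-j)}|f^j\gamma|,
\]
which is \eqref{eq:back} for $j$. The case $j=0$ yields the first assertion. Since $\psi$ is H\"older, \eqref{eq:back} bounds $|S_n\psi(x)-S_n\psi(y)|$ by a fixed geometric series. The second assertion then follows from \eqref{eq:jac}.
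\end{proof}

Near a point $p\in M$ we use the coordinates $(u,v)\mapsto\exp_p(u+v)$, where $u\in E^{cu}_p$ and $v\in E^s_p$. Put
\[
B=\{|u|<\rho,\ |v|<\rho\},\qquad Q=\{|u|\le2\rho,\ |v|\le8\rho\},
\]
and take $\rho>0$ so small that:
\begin{itemize}
\item in $Q$, vectors tangent to $cu$-disks satisfy $|dv|\le2|du|$, and vectors of $E^s$ satisfy $|du|\le|dv|/10$;
\item paths in $Q$ with $\int(|du|+|dv|)\le12\rho$ are shorter than $\min\{\delta,\varepsilon_0\}$;
\item the \emph{slices} $\{|u|\le\rho\}\times\{v\}$, $|v|<\rho$, are $cu$-disks.
\end{itemize}
Fix finitely many such sets $B_1,\dots,B_\ell$ that cover $M$, and call them \emph{boxes}. A \emph{plaque} of a $cu$-disk $W$ over a box $B$ is a $C^1$ graph $\{(u,g(u)):|u|<2\rho\}\subset Q$ that meets $B$ and lies in $W\setminus\partial W$. The map $g$ is then $2$-Lipschitz. So plaques have uniformly bounded volume, and any two points of a plaque are joined inside it by a path shorter than $\delta$.

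\begin{lemma}\label{lem:box}
There is $\kappa_0>0$ such that the following hold for the plaques of any $cu$-disk $W$ over any box $B$.
\begin{enumerate}
\item Two plaques are either equal or disjoint.
\item If $y\in W\cap B$ and no path in $W$ of length at most $\delta$ joins $y$ to $\partial W$, then $y$ lies in a plaque.
\item For every plaque $P$ and every compact set $X\subset B$,
\[
\Leb_W\big(P\cap\Ws(X)\big)\ge\kappa_0\Leb(X)\Leb_W(P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the interior of $Q$, the coordinate $u$ is a local diffeomorphism on $W\setminus\partial W$. So the set where two graphs agree is open and closed in $\{|u|<2\rho\}$, which proves (1).

For (2), lift to $W$, starting at $y$, the segments that join $u(y)$ to the points of $\{|u|<2\rho\}$. By the slope bound, each lift stays in $\{|v|<7\rho\}$ and is shorter than $\delta$. It reaches neither $\partial Q$ nor $\partial W$, so it extends over the whole segment. The lifts form a plaque.

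For (3), let $z\in B$. The same lifting argument shows that $\Ws(z)$ contains a graph $u=g_z(v)$ through $z$, defined for $|v|\le8\rho$, where $g_z$ is $\frac1{10}$-Lipschitz and $|g_z|<2\rho$. If $P$ is the graph of $g$, then $g\circ g_z$ is a contraction of $\{|v|\le8\rho\}$, so the two graphs meet in exactly one point. Thus, for each slice $D$, stable holonomy maps $D\cap B$ into $P$. Proposition~\ref{prop:reg}(2) gives
\[
\Leb_W\big(P\cap\Ws(X)\big)\ge C^{-1}\Leb_D(X\cap D).
\]
Now average over the slices, using Fubini's theorem and the upper bound on $\Leb_W(P)$.
\end{proof}

The next lemma is the lower bound on which the proof rests.

\begin{lemma}\label{lem:lower}
There is $\kappa>0$ with the following property. Let $K$ be a compact subset of some box, with $\Leb(K)>0$, and let $\nu$ be the normalized restriction of $\Leb$ to $K$. Then, for every box $B$ and every compact set $X\subset B$,
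\[
f^n_*\nu\big(\Ws(X)\big)\ge\kappa\Leb(X)\,\nu\big(H_n\cap f^{-n}(B)\big)-o(1)\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Let $B'$ be a box containing $K$. Let $K_n$ be the closed $e^{-cn}$-neighborhood of $K$, and take $n$ so large that $K_n\subset B'$. Put
\[
G=K\cap H_n\cap f^{-n}(B),\qquad Z=f^{-n}\big(\Ws(X)\big).
\]

Fix a slice $D$ of $B'$ and let $x\in G\cap D$. Since $\partial D$ is disjoint from $K_n$, Lemma~\ref{lem:hyp} shows that no path in $f^n(D)$ of length at most $\delta$ joins $f^n(x)$ to the boundary. So $f^n(x)$ lies in a plaque $P$ of $f^n(D)$ over $B$. By Lemma~\ref{lem:hyp} again, $V=f^{-n}(P)$ is contained in $K_n$, and the Jacobian of $f^n|V$ varies by a factor of at most $C_1^2$. Lemma~\ref{lem:box}(3) therefore gives
\[
\Leb_D(V\cap Z)\ge C_1^{-2}\kappa_0\Leb(X)\Leb_D(V).
\]
The distinct sets $V$ are open in $D$, are pairwise disjoint, and cover $G\cap D$. Summing over them, we obtain
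\[
\Leb_D(K_n\cap Z\cap D)\ge C_1^{-2}\kappa_0\Leb(X)\Leb_D(G\cap D).
\]
Integration over the slices of $B'$ gives
\[
\Leb(K_n\cap Z)\ge\kappa\Leb(X)\Leb(G),
\]
where $\kappa$ depends only on $C_1$, $\kappa_0$ and the finitely many charts. Finally, $\Leb(K_n\setminus K)\to0$ because $K$ is compact. Dividing by $\Leb(K)$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:key}
Let $A$ be saturated, and let $K\subset A$ be a Borel set of positive volume. Then there is a box $B$ that meets $\bigcup_{j\ge0}f^j(K)$ and in which almost every point belongs to $A\cap R$.
\end{prop}

\begin{proof}
After shrinking $K$, we may assume that it is compact and lies in a box. Let $\nu$ be as in Lemma~\ref{lem:lower}, and put $\mu_n=\frac1n\sum_{j=0}^{n-1}f^j_*\nu$. We restrict $n$ to a subsequence along which $\mu_n$ converges to some $\mu$. By Proposition~\ref{prop:gibbs}(1), $\mu\in\Gu(f)$. Integrating \eqref{eq:pliss} against $\nu$ and using \eqref{eq:pos}, we get
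\[
\frac{\|\varphi\|}{n}\sum_{j=0}^{n-1}\nu(H_j)\ge\int\varphi\,d\mu_n\longrightarrow\int\varphi\,d\mu>0 .
\]
As finitely many boxes cover $M$, there are a box $B$ and $\tau>0$ such that, along a further subsequence,
\[
\frac1n\sum_{j=0}^{n-1}\nu\big(H_j\cap f^{-j}(B)\big)\ge\tau .
\]
In particular $B$ meets some $f^j(K)$. Taking Ces\`aro averages in Lemma~\ref{lem:lower}, we find that
\begin{equation}\label{eq:lower}
\kappa\tau\Leb(X)\le\liminf_n\mu_n\big(\Ws(X)\big)\qquad\text{for all compact }X\subset B .
\end{equation}

If $X\subset B\setminus A$, then $\Ws(X)$ is disjoint from $A$. Since $\mu_n(A)=1$ for all $n$, the right side of \eqref{eq:lower} vanishes.

If $X\subset B\setminus R$, then $\Ws(X)$ is a compact set disjoint from $R$. By weak$^*$ convergence, the right side of \eqref{eq:lower} is at most $\mu(\Ws(X))$, which vanishes by \eqref{eq:R}.

In both cases $\Leb(X)=0$. By inner regularity, $B\setminus A$ and $B\setminus R$ have zero volume.
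\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The saturated set $A=M\setminus R$ has $A\cap R=\emptyset$, so it has zero volume by Proposition~\ref{prop:key}. Hence $e_*\Leb$ is a probability on the compact metrizable space of probabilities on $M$.

If an open set $\mathcal O$ meets the support of $e_*\Leb$, then $e^{-1}(\mathcal O)$ is saturated and has positive volume, so it contains almost all of some box. Disjoint open sets cannot share a box. The support therefore has at most $\ell$ points, and each of them is an atom. These atoms are ergodic physical measures whose basins cover almost all of $M$. There is no other physical measure, since distinct measures have disjoint basins.

Now let $A$ be one of these basins; it is saturated. Let $U$ be the union of the sets $f^n(B)$, over all $n\in\mathbb Z$ and all boxes $B$ with $\Leb(B\setminus A)=0$. Then $U$ is open and invariant, and $\Leb(U\setminus A)=0$. No orbit starting in $K=A\setminus U$ meets such a box, so $\Leb(A\setminus U)=0$ by Proposition~\ref{prop:key}.
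\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Theorem~\ref{thm:main}, two distinct physical measures would give two nonempty open invariant sets whose intersection has zero volume, and is therefore empty. So it is enough to show that every nonempty open invariant set $U$ is dense.

This holds if $f$ is transitive. Suppose that $\mathcal F^u$ is minimal. Iterating a small unstable disk contained in $U$, we see that $U$ contains balls of arbitrarily large radius in unstable leaves. Then $\overline U$ contains the whole leaf through an accumulation point of their centers, so $\overline U=M$. If $\mathcal F^s$ is minimal, use $f^{-1}$ in the same way. The last assertion of the theorem now follows from Theorem~\ref{thm:open}.
\end{proof}

\end{document}
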